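\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Total}{\mathit{Total}}
\newcommand{\muInfo}{\mu\mathit{Info}}
\newcommand{\sql}{\sqsubseteq}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Up}{{\Uparrow}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}

\title{The Exact Range of Co-continuous Valuations\\ and of Metrics on Total Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every continuous dcpo with a countable basis carries a CC-valuation and a
Scott continuous relaxed metric yielding its Scott topology
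(Bukatin, Shorina, Keimel). We answer four questions about the limits of these results.

{\bf Valuations:}
{\bf A.} Which normalized valuations are both continuous and co-continuous?
On an arbitrary topological space they are exactly the averages of
{\em sticks}, that is, of uniform distributions along chains of approximation.
{\bf B.} Which spaces carry a CC-valuation? Exactly the second countable
c-spaces. In particular, a dcpo carries one {\em if and only if} it is continuous
and has a countable basis.

{\bf Distances:}
{\bf C.} Which metrics on the total elements extend to a partial metric
yielding the Scott topology? For every partially metrizable dcpo, continuous
or not, they are the bounded compatible metrics with one separation property.
{\bf D.} Is the Lawson condition needed for lower and upper estimates to agree
on total elements? For continuous dcpo's with countable bases it is needed when the
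upper estimate is a partial metric, and then the metric on total elements can be made
complete. For general relaxed metrics the exact condition is regularity of the
space of total elements.
\end{abstract}

\section{Overview of Results}

\subsection{Valuations}

A {\em CC-valuation} is a normalized, strictly monotone valuation on open sets which
respects directed unions and interiors of filtered intersections.
The central theorem on valuations in Bukatin's thesis \cite[Theorem 9.3.1]{B} says that
every continuous dcpo with a countable basis has one. Bukatin and Shorina \cite{BSh}
proved this for bounded complete domains, and Keimel \cite{K} proved it in general.
The valuation is built as a countable weighted sum of point masses and of uniform
distributions along chains called sticks.

We show that sticks are the only source of such valuations.
On any topological space, every normalized continuous and co-continuous valuation is
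an average of sticks (Theorem~\ref{th:sticks}). No separation, sobriety or countability
is assumed, and the valuation is not assumed to extend to a Borel measure.
It follows that both hypotheses of the existence theorem, continuity of the dcpo and
countability of the basis, are necessary. More generally, we determine all spaces
with a CC-valuation (Theorem~\ref{th:cc}).

\subsection{Distances}

In \cite[Chapters 11, 12]{B} a CC-valuation on a domain $A$ is turned into a pair
$\langle l,u\rangle$ of lower and upper estimates of distance. If $A$ satisfies the
Lawson condition, the two estimates agree on the set $\Total(A)$ of maximal elements
and give a metric there. The thesis asks when this metric is complete
\cite[Section 12.2.4]{B}, and whether agreement can be had without the Lawson condition
\cite[Section 12.8]{B}.

In place of producing one metric on $\Total(A)$, we describe all the metrics that can
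occur (Theorem~\ref{th:ext}). The dcpo need not be continuous or countably based.
Section~\ref{sec:lawson} then answers the two questions.

\subsection{Related Work}

Sticks come from \cite{BSh,B}. Keimel \cite{K} viewed them as complete lattice
homomorphisms into $[0,1]$, following Raney's representation of completely distributive
lattices \cite{R}. These works start from a domain and construct a valuation. We are not
aware of an earlier result in the opposite direction. Two ideas from other fields have
counterparts in our proof. Lemma~\ref{lem:cut} is a finite Fubini argument, close in
spirit to the product measure criterion of Hopenwasser, Laurie and Moore \cite{HLM} for
complete distributivity of commutative subspace lattices. Decomposition of a measure
along curves is familiar from the work of Alberti \cite{Al}.

Partial metrics are due to Matthews \cite{Mat}, and relaxed metrics to Bukatin and
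Scott \cite{BSc}. Existence of partial metrics for a given topology is studied in
\cite{KV,Sch,W}. Heckmann \cite{He} starts with a metric space and builds a partial metric
space around it. Smyth \cite{Sm} starts with a countably based domain and builds a partial
metric whose points of self-distance zero are the constructively maximal ones. The link
between such partial metrics and the Lawson condition should be credited to him.
Martin \cite{Ma} showed that regularity already makes $\Total(A)$ Polish in the countably
based case. In Theorem~\ref{th:ext} the domain and the metric are both prescribed. That theorem
is an analog of Hausdorff's extension theorem \cite{Ha}, with a dense subspace in place of
a closed one. Its proof averages over random partitions, an idea which Lee and Naor
\cite{LN} used to extend Lipschitz functions.

\subsection{Structure of the Text}

Section~\ref{sec:def} fixes the terminology. Sections~\ref{sec:sticks} and~\ref{sec:cc}
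deal with valuations. Sections~\ref{sec:ext} and~\ref{sec:lawson} deal with distances,
and only Theorem~\ref{th:tb} among their results depends on Section~\ref{sec:sticks}.

\section{Main Definitions}\label{sec:def}

\subsection{Spaces and Domains}

Spaces, directed families and filtered families are non-empty.
In a topological space $X$ we write $x\sql y$ if every open set containing $x$ contains
$y$. The set $\dn x=\{y\mid y\sql x\}$ is the closure of $\{x\}$, and
$\up x=\{y\mid x\sql y\}$ is the intersection of the open neighborhoods of $x$. Put
\[
\Up x=\Int(\up x),\qquad x\prec y\iff y\in\Up x .
\]
Then $x\prec y$ implies $x\sql y$, and $x'\sql x\prec y\sql y'$ implies $x'\prec y'$.

\begin{definition}
$X$ is a {\em c-space} if for every open $U$ and every $x\in U$ there is $z\in U$ with
$z\prec x$.
\end{definition}

These are the spaces whose lattice of open sets is completely distributive \cite{Er}.
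Taking $U=\Up a$ shows that $\prec$ interpolates in a c-space: if $a\prec b$, then
$a\prec z\prec b$ for some $z$.

As in \cite{B}, a dcpo has a least element $\bot$ and carries the Scott topology.
In a continuous dcpo $\prec$ is the way below relation $\ll$, one can interpolate by
basic elements, and the sets $\Up k$ for basic $k$ form a base \cite{G}.

\subsection{Valuations}

A {\em valuation} is a monotone map $\mu$ from open sets to $[0,\infty)$ with
$\mu(\emptyset)=0$ and $\mu(U)+\mu(V)=\mu(U\cup V)+\mu(U\cap V)$.
It extends uniquely to a non-negative finitely additive measure on the Boolean algebra
generated by the open sets \cite{Pe}. We identify $\mu$ with this extension, and
inequalities between valuations refer to the whole algebra. We say that $\mu$ is
{\em carried by} a set $S$ of the algebra if $\mu(X\setminus S)=0$.

\begin{definition}
A valuation $\mu$ is
\begin{enumerate}
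\item {\em normalized} if $\mu(X)=1$;
\item {\em continuous} if $\mu(\bigcup_i U_i)=\sup_i\mu(U_i)$ for directed families of
open sets;
\item {\em co-continuous} if $\mu(\Int\bigcap_i U_i)=\inf_i\mu(U_i)$ for filtered
families of open sets;
\item {\em strongly non-degenerate} if $\mu(U)<\mu(V)$ for all open $U\subsetneq V$.
\end{enumerate}
It is {\em bicontinuous} if 2 and 3 hold, and a {\em CC-valuation} if all four hold.
\end{definition}

In terms of closed sets, co-continuity says that
$\mu(\overline{\bigcup_i C_i})=\sup_i\mu(C_i)$ for directed families.
If $\mu$ is bicontinuous and $0\le\nu\le\mu$, then $\nu$ is bicontinuous, since each of
conditions 2 and 3 says that certain set differences have arbitrarily small measure.

\subsection{Relaxed and Partial Metrics}

Let $A$ be a dcpo. We write $M=\Total(A)$ and give $M$ the relative Scott topology.
Every element of $A$ lies below an element of $M$.
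For $u:A\times A\to[0,\infty)$ put
\[
q_u(x,y)=u(x,y)-u(x,x),\qquad B_u(x,\eps)=\{y\mid q_u(x,y)<\eps\}.
\]

\begin{definition}
A {\em relaxed metric} is a pair $\langle l,u\rangle$ of symmetric non-negative functions
on $A\times A$ such that $l\le u$ and $u(x,z)\le u(x,y)+u(y,z)$. It is {\em admissible} if
$u$ is finite, $l$ is Scott continuous into $([0,\infty],\le)$, $u$ is Scott continuous
into $([0,\infty],\ge)$, and for each $x$ the balls $B_u(x,\eps)$, $\eps>0$, form a base
of Scott neighborhoods of $x$.
\end{definition}

In the language of \cite{B}, an admissible relaxed metric is a Scott continuous one whose
relaxed metric topology is the Scott topology.

A {\em partial pseudometric} is a symmetric $p:A\times A\to[0,\infty)$ with
\begin{equation}\label{eq:pm}
p(x,x)\le p(x,y),\qquad p(x,z)+p(y,y)\le p(x,y)+p(y,z).
\end{equation}
Then $q_p$ is non-negative and satisfies the triangle inequality. We call $p$
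{\em continuous} if each ball is a Scott neighborhood of its center. In that case the balls
are Scott open, and $x\sql y$ implies $q_p(x,y)=0$. Also
$p(x',y')\le p(x,y)+q_p(x,x')+q_p(y,y')$, so $p$ is upper semicontinuous in the product
topology, and hence Scott continuous into $([0,\infty],\ge)$.

If moreover the balls form a base at every point, then $q_p(x,y)=0$ is equivalent to
$x\sql y$, and $p$ is a {\em partial metric yielding the Scott topology}. We call $A$
{\em partially metrizable} if such a $p$ exists. It is bounded by $p(\bot,\bot)$.
Any dcpo whose Scott topology has a countable base $U_1,U_2,\dots$ is partially
metrizable: let $p(x,y)$ be the sum of $2^{-n}$ over those $n$ for which
$\{x,y\}\not\subseteq U_n$.

\section{Bicontinuous Valuations Are Averages of Sticks}\label{sec:sticks}

Let $X$ be any topological space, and let $D$ be the set of dyadic rationals in $(0,1)$.

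\begin{definition}
A {\em stick} is a family $z=(z_r)_{r\in D}$ of points such that $z_r\prec z_s$ whenever
$r<s$. For an upper set $B$ put
\[
\iota_z(B)=\inf\{r\in D\mid z_r\in B\}\quad(\inf\emptyset=1),\qquad
h_z(B)=1-\iota_z(B).
\]
A {\em random stick} is a stick whose points $z_r$ are random variables with values in
one countable set $Z\subseteq X$, regarded as a discrete measurable space.
\end{definition}

The points of a stick need not be distinct. A compact element of a dcpo gives a constant
stick, and $h_z$ is then a point mass.

We have $z_r\in B$ for $r>\iota_z(B)$ and $z_r\notin B$ for $r<\iota_z(B)$.
Also $z_r\in B$ implies $z_s\in\Int B$ for $s>r$. Hence, for arbitrary upper sets,
\begin{equation}\label{eq:hom}
h_z\Big(\bigcup_i B_i\Big)=\sup_i h_z(B_i),\qquad
h_z\Big(\bigcap_i B_i\Big)=\inf_i h_z(B_i),\qquad
h_z(\Int B)=h_z(B).
\end{equation}
So $h_z$ is a normalized bicontinuous valuation.

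\begin{theorem}\label{th:sticks}
A normalized valuation $\mu$ on a topological space is bicontinuous if and only if there
is a random stick $z$ such that $\mu(U)=\E\,h_z(U)$ for all open $U$.
\end{theorem}

\subsection{Cutting a Valuation}

The main difficulty is that nothing in the hypothesis visibly provides even one pair
$x\prec y$. The following lemma does.

\begin{lemma}[Cut Point Lemma]\label{lem:cut}
If $\nu$ is a non-zero bicontinuous valuation, then there is a point $z$ with
$\nu(\dn z)>0$ and $\nu(\Up z)>0$.
\end{lemma}

\begin{proof}
We may assume $\nu(X)=1$. Suppose there is no such point, and let
$N=\{x\mid\nu(\dn x)=0\}$. The finite unions of the sets $\dn x$, $x\in N$, form a directed
family of closed null sets. By co-continuity $\nu(\overline N)=0$.

If $x\notin N$, then $\nu(\Up x)=0$. Co-continuity, applied to the open neighborhoods of
$x$, shows that $x$ has open neighborhoods of arbitrarily small measure.
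Fix $\eps\in(0,1)$. The open sets of measure at most $\eps^2$ thus cover the open set
$X\setminus\overline N$, which has measure $1$. By continuity, finitely many of them,
$U_1,\dots,U_k$, have a union of measure at least $1-\eps$. Put
\[
c_i=\nu\Big(U_i\setminus\bigcup_{j<i}U_j\Big),\qquad
f=\sum_{i=1}^k c_i\mathbf 1_{U_i},\qquad G_\eps=\{x\mid f(x)>\eps\}.
\]
The set $G_\eps$ is a union of intersections of the $U_i$, so it is open. Since
$\int f\,d\nu=\sum_i c_i\nu(U_i)\le\eps^2$, we have $\nu(G_\eps)\le\eps$.
The set $\dn x$ meets $U_i$ only if $x\in U_i$. Therefore $\nu(\dn x)\le f(x)+\eps$, and
\[
\nu(\dn x)\le2\eps\quad\text{for all }x\notin G_\eps .
\]

Let $G$ be the union of the sets $G_\eps$ for $\eps=\frac14,\frac18,\dots$.
By continuity $\nu(G)\le\frac12$. Every $x\notin G$ has $\nu(\dn x)=0$, so
$X\setminus G\subseteq\overline N$. This gives $\nu(X\setminus G)=0$, a contradiction.
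\end{proof}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Let $\nu$ be a normalized bicontinuous valuation. There are at most countably many weights
$\lambda_j>0$ with sum $1$, points $y_j$, and normalized bicontinuous valuations $\alpha_j$
carried by $\dn y_j$ and $\beta_j$ carried by $\Up y_j$, such that
\[
\nu=\sum_j\lambda_j\,\frac{\alpha_j+\beta_j}{2}.
\]
\end{lemma}

\begin{proof}
Put $\nu_0=\nu$. Given $\nu_j$ with $0\le\nu_j\le\nu$, let
\[
s_j=\sup_y\min\big(\nu_j(\dn y),\nu_j(\Up y)\big).
\]
If $s_j=0$, then $\nu_j=0$ by Lemma~\ref{lem:cut}, and we stop. Otherwise choose $y_j$ at
which the minimum exceeds $s_j/2$, and put
\[
\alpha_j(S)=\frac{\nu_j(S\cap\dn y_j)}{\nu_j(\dn y_j)},\qquad
\beta_j(S)=\frac{\nu_j(S\cap\Up y_j)}{\nu_j(\Up y_j)},\qquad
\lambda_j=\frac{s_j}{2}.
\]
Both $\lambda_j\alpha_j$ and $\lambda_j\beta_j$ are at most $\nu_j$. Hence $\alpha_j$ and
$\beta_j$ are bicontinuous, and $\nu_{j+1}=\nu_j-\lambda_j(\alpha_j+\beta_j)/2$ lies
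between $0$ and $\nu_j$.

If the process does not stop, then $\sum\lambda_j\le1$, so $s_j\to0$. The limit
$\nu_\infty=\inf_j\nu_j$ is finitely additive and at most $\nu$, so it is bicontinuous.
For all $y$ and $j$ we have $\min(\nu_\infty(\dn y),\nu_\infty(\Up y))\le s_j$.
By Lemma~\ref{lem:cut}, $\nu_\infty=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sticks}}

Suppose first that $\mu=\E\,h_z$. The number $h_z(B)$ depends only on $B\cap Z$.
Since $Z$ is countable, a directed family of open sets contains an increasing sequence
whose union has the same trace on $Z$ as the union of the family. Now \eqref{eq:hom} and
the monotone convergence theorem show that $\mu$ is continuous. A filtered family likewise
contains a decreasing sequence whose intersection has the same trace on $Z$ as the
intersection of the family, and co-continuity follows in the same way.

Now let $\mu$ be bicontinuous. By induction on $n$ we attach a random normalized
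bicontinuous valuation $\nu_I$ to each of the $2^n$ dyadic intervals
$I=[a,b]\subseteq[0,1]$ of length $2^{-n}$, and a random point $z_r$ to each endpoint
$r\neq0,1$, so that
\begin{equation}\label{eq:inv}
\nu_I\text{ is carried by }\Up z_a\text{ if }a>0,\qquad
\nu_I\text{ is carried by }\dn z_b\text{ if }b<1.
\end{equation}
Start with $\nu_{[0,1]}=\mu$. For each valuation that arises, fix one decomposition as in
Lemma~\ref{lem:split}. Given $\nu_I$, choose an index $j$ of its decomposition with
probability $\lambda_j$, using fresh randomness. With $c=(a+b)/2$, set
\[
z_c=y_j,\qquad \nu_{[a,c]}=\alpha_j,\qquad \nu_{[c,b]}=\beta_j .
\]
Both new valuations are dominated by a multiple of $\nu_I$, so \eqref{eq:inv} persists.
Only countably many valuations and points can arise in the whole construction.

If $a>0$, then $\alpha_j$ is carried by both $\Up z_a$ and $\dn z_c$. These sets must
meet, so $z_a\prec z_c$. If $b<1$, then $\beta_j$ is carried by both $\Up z_c$ and
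$\dn z_b$, so $z_c\prec z_b$. By transitivity, $z$ is a random stick.

Fix an open set $U$, and let $S_n=2^{-n}\sum_I\nu_I(U)$, summing over the intervals of
length $2^{-n}$. By Lemma~\ref{lem:split}, $\E\,S_{n+1}=\E\,S_n$, so $\E\,S_n=\mu(U)$.
If $a>\iota_z(U)$, then $z_a\in U$, and $\nu_{[a,b]}(U)=1$ by \eqref{eq:inv}.
If $b<\iota_z(U)$, then $z_b\notin U$, and $\nu_{[a,b]}(U)=0$.
At most two of the intervals contain $\iota_z(U)$. Hence
$|S_n-h_z(U)|\le2^{1-n}$, and $\mu(U)=\E\,h_z(U)$. \qed

\section{Which Spaces Carry CC-valuations}\label{sec:cc}

\begin{theorem}\label{th:cc}
Let $X$ be a topological space.
\begin{enumerate}
\item $X$ has a CC-valuation if and only if it is a second countable c-space.
\item A dcpo has a CC-valuation if and only if it is continuous and has a countable basis.
\item $X$ is a c-space if and only if for all open $U\subsetneq V$ some bicontinuous
valuation has $\mu(U)<\mu(V)$.
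\end{enumerate}
\end{theorem}

\begin{proof}
{\em Necessity.} Let $x\in V$ with $V$ open, so that $V\setminus\dn x$ is a proper open
subset of $V$. Suppose that $\mu=\E\,h_z$, that the random stick takes values in $Z$, and
that $\mu(V\setminus\dn x)<\mu(V)$. For some outcome we have
$\iota_z(V)<\iota_z(V\setminus\dn x)$. Take $r<s$ in $D$ strictly between these numbers.
Then $z_r,z_s\in V\cap\dn x$, so $z_r\prec z_s\sql x$. We have found
\begin{equation}\label{eq:base}
k\in Z\cap V\quad\text{with}\quad k\prec x .
\end{equation}
With Theorem~\ref{th:sticks}, this shows that the separation property in 3 makes $X$ a
c-space. For a CC-valuation one countable set $Z$ serves for all $x$ and $V$. Then $X$ is a
c-space and the sets $\Up k$, $k\in Z$, form a base.

Suppose in addition that $X$ is a dcpo, and put $Z_x=\{k\in Z\mid k\prec x\}$.
Applying \eqref{eq:base} to $V=X$ and to $V=\Up k\cap\Up k'$ shows that $Z_x$ is directed.
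Its supremum $s$ equals $x$, as otherwise \eqref{eq:base} fails for $V=X\setminus\dn s$.
Each $k\in Z_x$ is way below $x$, because $\Up k$ is Scott open.
Conversely, if $k\in Z$ and $k\ll x$, then $k$ lies below a member of $Z_x$, so $k\in Z_x$.
Thus $X$ is continuous with basis $Z$.

{\em Sufficiency.} This is the argument of \cite{BSh,K}. In a c-space, repeated
interpolation puts a stick $z$ between any $a\prec b$. If $a\in V$ and $b\notin U$ for open
$U$ and $V$, then $h_z(V)=1$ and $h_z(U)=0$. Given $b\in V\setminus U$, we can choose
$a\in V$ with $a\prec b$. This completes 3.

Now fix a countable base. Consider the pairs $(B,B')$ of basic open sets for which there
are $a\prec b$ with $a\in B$ and $B'\subseteq\Up b$. For each pair choose such $a,b$ and a
stick between them. Let $\mu$ be a convex combination of the corresponding $h_z$ with all
weights positive. It is bicontinuous by Theorem~\ref{th:sticks}. Let $U\subsetneq V$ and
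$x\in V\setminus U$. By interpolation, one of our pairs has $B\subseteq V$ and $x\in B'$.
The points chosen for it satisfy $a\in V$ and $b\sql x$, so $b\notin U$.
Hence $\mu(U)<\mu(V)$. A continuous dcpo with a countable basis is a second countable
c-space, so 1 and 2 follow.
\end{proof}

\subsection{Examples}

None of the three main properties of a CC-valuation can be dropped from
Theorem~\ref{th:cc}. The point mass at $\bot$ is bicontinuous on every dcpo.
On any countable dcpo, continuous or not, positive weights on the points give a continuous
and strongly non-degenerate valuation. The remaining case is less obvious.

\begin{example}
Let $A=\N^{\N}\cup\{\bot\}$, where sequences are ordered by $x\sql y$ iff $x(i)\ge y(i)$
for all $i$. This is a complete lattice, and non-empty suprema of sequences are pointwise
minima. For a finite sequence $s$, the set
$V_s=\{x\in\N^{\N}\mid x(i)\le s(i)\text{ for }i<|s|\}$ is Scott open.

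These sets and $A$ form a base. Indeed, suppose that $U$ is Scott open, that $x\in U$ is a
sequence, and that there is $x_n\in V_{x|n}\setminus U$ for every $n$. The sequences
$y_k(i)=\max(x(i),\sup_{n\ge k}x_n(i))$ take finite values and form a chain with supremum
$x$. So some $y_k$ lies in $U$. But $y_k\sql x_k$, a contradiction.

Enumerate this base as $V_1,V_2,\dots$, and let $\mu(U)$ be the sum of $2^{-j}$ over all $j$
with $V_j\subseteq U$. Each $V_j$ is closed under binary meets, so
$V_j\subseteq U\cup U'$ implies $V_j\subseteq U$ or $V_j\subseteq U'$. It follows that $\mu$
is a normalized valuation, and it is clearly co-continuous and strongly non-degenerate.
Yet $\Up x=\emptyset$ for all $x\ne\bot$, so $A$ is not a continuous dcpo.
\end{example}

It also matters that open sets consist of points. Lebesgue measure on the measure algebra
of $[0,1]$ is strictly monotone and preserves directed joins and filtered meets, but this
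lattice is not completely distributive.

\section{Extending Metrics from Total Elements}\label{sec:ext}

Let $A$ be a dcpo and $M=\Total(A)$. A metric on $M$ is {\em compatible} if it induces the
relative Scott topology.

\begin{definition}
A metric $d$ on $M$ {\em separates at} $x\in A$ if for every Scott open $U\ni x$ there is a
Scott open $V\ni x$ with $d(V\cap M,\,M\setminus U)>0$. Here the distance between two sets is the
infimum of the distances between their points, and is $+\infty$ if one of the sets is empty. The metric is {\em separating} if it separates at every
point of $A$.
\end{definition}

A compatible metric separates at every total element, but may fail to do so elsewhere.
Take the flat domain on the positive integers and add a compact element $y$ below the even
numbers. The compatible metric $|1/m-1/m'|$ does not separate at $y$.

\begin{theorem}\label{th:ext}
For a dcpo $A$ and a metric $d$ on $M$ the following are equivalent.
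\begin{enumerate}
\item There is an admissible relaxed metric $\langle l,u\rangle$ such that $u$ is a partial
metric and $l=u=d$ on $M\times M$.
\item $A$ is partially metrizable, and $d$ is bounded, compatible and separating.
\end{enumerate}
The three conditions on $d$ remain necessary if $u$ is not required to be a partial metric.
\end{theorem}

For the next two lemmas fix a partial metric $p_0\le1$ yielding the Scott topology, and
write $q_0$ and $B_0$ for $q_{p_0}$ and $B_{p_0}$. The plan is to collapse small open sets
around total elements to points, to average over many ways of doing so, and finally to
shorten the resulting distances on $M$ to $d$.

\subsection{Collapsing and Averaging}

\begin{lemma}\label{lem:collapse}
Let $G_i$ be pairwise disjoint Scott open sets with union $O$, and let $W_i\supseteq G_i$ be
non-empty sets. Define a symmetric function $p$ by
\[
p(x,y)=\begin{cases}
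1+p_0(x,y) & x,y\notin O,\\
1+\inf_{z\in W_i}p_0(x,z) & x\notin O,\ y\in G_i,\\
1 & x\in G_i,\ y\in G_j,\ i\ne j,\\
0 & x,y\in G_i.
\end{cases}
\]
Then $p$ is a continuous partial pseudometric and $p\le2$.
\end{lemma}

\begin{proof}
The bound and the first inequality in \eqref{eq:pm} are clear. We check the second one.

Let $y\in G_i$. If $x$ or $z$ lies in $G_i$, we have equality. Otherwise the right side is
at least $2$ and the left side is at most $2$.

Let $y\notin O$. If $x,z\notin O$, use \eqref{eq:pm} for $p_0$. If exactly one of them lies
in $O$, say $z\in G_i$, use \eqref{eq:pm} for $p_0$ at $x,y,z'$ and take the infimum over
$z'\in W_i$. If both lie in $O$, then $p(x,z)\le1\le p(x,y)$ and $p(y,y)\le p(y,z)$.

Finally, $q_p(x,\cdot)$ vanishes on $G_i$ when $x\in G_i$, and
$q_p(x,\cdot)\le q_0(x,\cdot)$ when $x\notin O$. So $p$ is continuous.
\end{proof}

\begin{lemma}\label{lem:P}
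Let $d\le1$ be a compatible metric on $M$. There is a continuous partial pseudometric
$P\le8$ on $A$ such that
\begin{enumerate}
\item $P(m,m)=0$ and $P(m,m')\ge d(m,m')$ for $m,m'\in M$;
\item the $P$-balls around $x$ form a base of neighborhoods of $x$ whenever $d$ separates
at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Construction.} Fix $n\ge1$ and put $\delta=2^{-n}$. For each $m\in M$ choose a Scott
open $W_m\ni m$ such that
\begin{equation}\label{eq:W}
W_m\subseteq B_0(m,\delta),\qquad d(m,m')<\delta\ \text{ for all }m'\in W_m\cap M.
\end{equation}
Metric spaces are paracompact, so there is a locally finite partition of unity
$(\psi_m)_{m\in M}$ on $M$ with $\psi_m=0$ outside $W_m$. Fix any linear order $<$ on the
index set $M$. The functions $a_m=\sum_{m'<m}\psi_{m'}$ and $b_m=a_m+\psi_m$ are continuous
on $M$.

For $t\in(0,1)$ let $G^t_m$ consist of those $x\in W_m$ which have a Scott open neighborhood
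$V$ with
\[
\sup_{V\cap M}a_m<t<\inf_{V\cap M}b_m .
\]
The set $G^t_m$ is Scott open. If $x\in G^t_m$, then $a_m<t<b_m$ at every total element
above $x$. Since $b_m\le a_{m'}$ for $m<m'$, the sets $G^t_m$ are pairwise disjoint for
fixed $t$. A total element $x$ lies in $G^t_m$ exactly when $a_m(x)<t<b_m(x)$, so it lies in
$\bigcup_m G^t_m$ for all but finitely many $t$.

Let $p^t_n$ be the function given by Lemma~\ref{lem:collapse} for the sets
$G^t_m\subseteq W_m$. For fixed $x$, the sets $\{t\mid x\in G^t_m\}$ are open and disjoint,
so only countably many are non-empty. For fixed $x$ and $y$, the value $p_n^t(x,y)$ depends
only on which of the sets $G_m^t$ contain these points. Hence it is a Borel function of $t$.
Put
\[
P(x,y)=\sum_{n\ge1}2^{2-n}\int_0^1p^t_n(x,y)\,dt .
\]
This is a partial pseudometric, and $P\le8$. If $q_0(x,y_k)\to0$, then
$q_{p^t_n}(x,y_k)\to0$ for all $n$ and $t$, and $q_P(x,y_k)\to0$ by dominated convergence.
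So $P$ is continuous.

{\em Property 1.} For $m\in M$ we have $p^t_n(m,m)=0$ for almost all $t$, so $P(m,m)=0$.
Given $m\ne m'$, take $n\ge1$ with $2^{1-n}\le d(m,m')<2^{2-n}$. By \eqref{eq:W}, no set $W$ of
level $n$ contains both points. So $p^t_n(m,m')\ge1$ for all $t$, and
$P(m,m')\ge2^{2-n}>d(m,m')$.

{\em Property 2.} Let $d$ separate at $x$, and let $U\ni x$ be Scott open.
Choose $\eps$ with $B_0(x,2\eps)\subseteq U$, and then a Scott open $V\ni x$ with
$\eta=d(V\cap M,\,M\setminus B_0(x,\eps))>0$. Take $n$ so large that $\delta=2^{-n}$
satisfies $\delta<\min(\eps,\eta)$ and $B_0(x,\delta)\subseteq V$.

Suppose $q_P(x,y)<2^{2-n}\delta$. Then $q_{p^t_n}(x,y)<\delta$ for some $t$. By the formula
of Lemma~\ref{lem:collapse}, either $q_0(x,y)<\delta$, and so $y\in U$, or there are $m$ and
$z$ with
\[
y,z\in W_m,\qquad q_0(x,z)<\delta .
\]
(If $x\in G^t_m$, then $y\in G^t_m$, and we take $z=x$.) In the second case $z\in V\cap W_m$.
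A total element $m'\sqsupseteq z$ also lies in $V\cap W_m$, so $d(m',m)<\delta<\eta$.
This forces $m\in B_0(x,\eps)$. Therefore
$q_0(x,y)\le q_0(x,m)+q_0(m,y)<\eps+\delta<2\eps$, and $y\in U$.
\end{proof}

\subsection{Lower Estimates}

\begin{lemma}\label{lem:lower}
Let $u:A\times A\to[0,\infty)$ be symmetric and upper semicontinuous in the product
topology, and let its restriction to $M\times M$ be continuous. Then there is a symmetric
Scott continuous $l$ with $0\le l\le u$ and $l=u$ on $M\times M$.
\end{lemma}

\begin{proof}
Let $l(x,y)$ be the supremum, over Scott open $V\ni x$ and $W\ni y$, of the infimum of $u$
on $(V\cap M)\times(W\cap M)$. This function is symmetric and lower semicontinuous in the
product topology, hence Scott continuous. It equals $u$ on $M\times M$ by continuity.
For total $m\sqsupseteq x$ and $m'\sqsupseteq y$ we have $l(x,y)\le u(m,m')\le u(x,y)$.
\end{proof}

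\subsection{Proof of Theorem~\ref{th:ext}}

Let $\langle l,u\rangle$ be admissible with $u=d$ on $M\times M$. Then
$d\le u(\bot,\bot)<\infty$. The $u$-balls around total elements cut out the $d$-balls on
$M$, so $d$ is compatible. Given a Scott open $U\ni x$, choose $\eps$ with
$B_u(x,2\eps)\subseteq U$, and put $V=B_u(x,\eps)$. For $m\in V\cap M$ and
$m'\in M\setminus U$,
\[
u(x,x)+2\eps\le u(x,m')\le u(x,m)+d(m,m')<u(x,x)+\eps+d(m,m').
\]
So $d$ is separating. This proves $1\Rightarrow2$ and the last assertion.

Assume 2. After rescaling, $d\le1$. The function $P$ of Lemma~\ref{lem:P} now yields the
Scott topology. Define
\[
R(x,y)=\inf_{m,m'\in M}\big(P(x,m)+d(m,m')+P(m',y)\big),\qquad u=\min(P,R).
\]
Since $P(x,m)\ge P(x,x)$, we have $u(x,y)\ge P(x,x)=u(x,x)$. The second inequality in
\eqref{eq:pm} for $u$ follows from the same inequality for $P$, together with
\[
R(x,z)+P(y,y)\le P(x,y)+R(y,z),\qquad R(x,z)+P(y,y)\le R(x,y)+R(y,z)
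\]
and symmetry. The first of these holds because $P(x,m)+P(y,y)\le P(x,y)+P(y,m)$. The second
holds because $d(m',m'')+P(y,y)\le P(m',y)+P(y,m'')$ for total $m',m''$.
So $u$ is a partial pseudometric, and it is continuous since $q_u\le q_P$.
Property 1 of Lemma~\ref{lem:P} gives $u=R=d$ on $M\times M$.

It remains to see that $u$-balls form a base. Let $U\ni x$ be Scott open.
Choose $\eps$ with $B_P(x,2\eps)\subseteq U$, a Scott open $V\ni x$ with
$\eta=d(V\cap M,\,M\setminus B_P(x,\eps))>0$, and $\delta<\min(\eps,\eta)$ with
$B_P(x,\delta)\subseteq V$. Suppose $q_u(x,y)<\delta$. Either $q_P(x,y)<\delta$, and so
$y\in U$, or there are total $m,m'$ with
\[
q_P(x,m)+d(m,m')+q_P(m',y)<\delta .
\]
In the second case $m\in V$, hence $m'\in B_P(x,\eps)$, hence $y\in B_P(x,2\eps)\subseteq U$.
Thus $u$ is a partial metric yielding the Scott topology, and Lemma~\ref{lem:lower}
supplies $l$. \qed

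\section{The Role of the Lawson Condition}\label{sec:lawson}

In this section $A$ is a continuous dcpo with a countable basis.
The {\em Lawson condition} says that the Scott and Lawson topologies agree on $M$.
Equivalently, $\up y\cap M$ is closed in $M$ for every $y\in A$.
Lawson \cite{L} proved that $M$ is then a Polish space.

\subsection{When the Two Estimates Can Agree}

\begin{theorem}\label{th:lawson}
The following are equivalent.
\begin{enumerate}
\item $A$ satisfies the Lawson condition.
\item There is an admissible $\langle l,u\rangle$ such that $u$ is a partial metric and
$l=u$ on $M\times M$.
\item There is such a pair whose restriction to $M\times M$ is a complete metric.
\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow3$. Let $d_0\le1$ be a complete compatible metric on $M$. Enumerate the pairs
$k_j\ll k_j'$ of basic elements. The sets $\up k_j'\cap M$ and $M\setminus\Up k_j$ are
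disjoint and closed in $M$. Take a continuous $g_j:M\to[0,1]$ equal to $1$ on the first and
to $0$ on the second. The metric
\[
d(m,m')=d_0(m,m')+\sum_{j\ge1}2^{-j}|g_j(m)-g_j(m')|
\]
is bounded, compatible and complete. If $U\ni x$ is Scott open, there is $j$ with
$k_j\in U$ and $k'_j\ll x$, and then $d(\Up k_j'\cap M,\,M\setminus U)\ge2^{-j}$.
So $d$ is separating, and Theorem~\ref{th:ext} applies.

$3\Rightarrow2$ is trivial.

$2\Rightarrow1$. The function $w(m)=u(m,m)=l(m,m)$ is both upper and lower semicontinuous on
$M$. Let $m_n\in\up y\cap M$ converge to $m\in M$. Then
\[
q_u(y,m)\le q_u(y,m_n)+q_u(m_n,m)=0+q_u(m,m_n)+w(m)-w(m_n)\longrightarrow0 .
\]
Hence $y\sql m$. As $M$ is second countable, $\up y\cap M$ is closed.
\end{proof}

A $\muInfo$-structure which respects totality induces a pair as in condition 2
\cite[Theorems 11.1.1, 11.1.2]{B}. So the Lawson condition, shown in
\cite[Section 12.5]{B} to be sufficient for the existence of such a structure, is also
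necessary. This settles the first half of the question in \cite[Section 12.8]{B}.
The second half concerns arbitrary relaxed metrics, and there the answer is different.

\begin{theorem}\label{th:regular}
There is an admissible relaxed metric with $l=u$ on $M\times M$ if and only if $M$ is a
regular space.
\end{theorem}

\begin{proof}
Given such a pair and $m\in M$, the sets
$\{m'\in M\mid l(m,m')\le u(m,m)+\eps\}$, $\eps>0$, are closed in $M$.
Since $l=u$ there, they form a base of neighborhoods of $m$. So $M$ is regular.

Conversely, a regular $M$ is metrizable by Urysohn's theorem, being $T_1$ and second
countable. Take a compatible metric $d\le1$, a partial metric $p_0\le1$ yielding the Scott
topology, and $P$ from Lemma~\ref{lem:P}. The $P$-balls form a base at every total element.
Put $w(x)=P(x,x)$. If $w(x)=0$ and $m\sqsupseteq x$ is total, then $P(m,x)=w(x)=0$.
So $x$ lies in every neighborhood of $m$, and $x=m$. Thus $w>0$ outside $M$. Define
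\[
u(x,y)=16+P(x,y)+\max(w(x),w(y))\,p_0(x,y).
\]
This function is symmetric and upper semicontinuous. Its values lie in $[16,32]$, so it
satisfies the triangle inequality. Moreover $q_u(x,y)\ge q_P(x,y)+w(x)\,q_0(x,y)$, so the
$u$-balls form a base at total and at non-total points. On $M\times M$ we have $u=16+P$,
and $P$ is a continuous pseudometric there. Lemma~\ref{lem:lower} supplies $l$.
\end{proof}

The two conditions do differ. In the domain $E$ of \cite[Section 12.4.1]{B} the Lawson
condition fails, while the total elements form a convergent sequence together with its
limit, which is a regular space.

\subsection{Completeness of Metrics Obtained from Valuations}

Under the Lawson condition, the metric on $M$ obtained in \cite{B} from a CC-valuation
$\mu$ is
\[
d_\mu(m,m')=1-\mu(\dn m\cap\dn m')-\mu\big(A\setminus(\dn m\cup\dn m')\big)
=\mu(\dn m\mathbin{\triangle}\dn m').
\]
It is compatible by \cite[Theorem 11.1.2]{B}. In contrast with Theorem~\ref{th:lawson}, no
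choice of $\mu$ makes it complete on a non-compact space.

\begin{theorem}\label{th:tb}
The metric $d_\mu$ is totally bounded for every CC-valuation $\mu$. Hence it is complete if
and only if $M$ is compact.
\end{theorem}

\begin{proof}
Write $\mu=\E\,h_z$. For open $U$ and $V$, \eqref{eq:hom} gives
\[
\mu(U\mathbin{\triangle}V)=\mu(U\cup V)-\mu(U\cap V)=\E\,|h_z(U)-h_z(V)| .
\]
Given $n$, choose a finite set $F$ which, with probability at least $1-2^{-n}$, contains all
the points $z_{k/2^n}$, $0<k<2^n$. If $U\cap F=V\cap F$, then $|h_z(U)-h_z(V)|\le2^{-n}$ on
this event, so $\mu(U\mathbin{\triangle}V)\le2^{1-n}$. Apply this to the complements of the
sets $\dn m$. Sorting total elements by $\dn m\cap F$ divides $M$ into finitely many sets of
diameter at most $2^{1-n}$.
\end{proof}

\section{Open Problems}

Theorem~\ref{th:ext} reduces the extension problem to partial metrizability of $A$, which is
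automatic when the Scott topology is second countable. We do not give an intrinsic description
of the partially metrizable dcpo's in general. See \cite{W} for the continuous case.
We also do not determine which of the metrics in Theorem~\ref{th:ext} come from
$\muInfo$-structures.

The proof of Lemma~\ref{lem:cut} is by contradiction. It would be useful to know whether a
computable bicontinuous valuation on an effectively given domain is the average of a
computable random stick. That would give a way to evaluate such valuations by sampling.

\end{document}
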